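\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\OX}[1]{\Omega^{#1}_{\sX|X}}
\newcommand{\OP}[1]{\Omega^{#1}_{\bbP^n}}
\newcommand{\tensor}{\otimes}
\newcommand{\isom}{\cong}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[ACM bundles of rank less than the dimension]{Arithmetically
Cohen-Macaulay bundles of rank less than the dimension on general
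complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Ravindra proved that arithmetically Cohen-Macaulay (ACM)
bundles of rank two split on a general complete intersection of
dimension at least four and sufficiently high multidegree. We extend
this to every rank below the dimension, with explicit degrees. On a
general complete intersection of dimension $m$ whose equations have
degree at least $d$, all ACM bundles of rank $r$ split once
$(m-r)d\geq 2r+2$. Except for hypersurfaces and intersections of two
quadrics, $(m-r)d\geq 2r$ suffices. In rank two this gives the exact
range in dimension at least four, and removes the condition on the
first Chern class for threefolds. We also bound the codimension of the
locus where splitting fails.
\end{abstract}
\maketitle

\section{Introduction}
All varieties in this article are defined over $\bbC$.

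Let $X\subset\bbP^n$ be a smooth complete intersection of dimension
$m\geq2$. For a vector bundle $E$ on $X$, write
$\HH^i_*(E)=\bigoplus_{a\in\bbZ}\HH^i(X,E(a))$. The bundle is {\it
arithmetically Cohen-Macaulay} (ACM) if $\HH^i_*(E)=0$ for $0<i<m$. It
is {\it normalised} if $\HH^0(E)\neq0$ and $\HH^0(E(-1))=0$, and it
{\it splits} if it is a direct sum of bundles $\Oh_X(a)$. The question
of which ACM bundles split on a general $X$ has its origin in the
following theorem, whose quantitative form is due to Green \cite{G1}
and Voisin \cite{V1}.

\begin{thm}[Explicit Noether-Lefschetz theorem]\label{nl}
Among the smooth surfaces of degree $d\geq4$ in $\bbP^3$, those whose
Picard group is not generated by $\Oh(1)$ form a countable union of
subvarieties of codimension at least $d-3$.
\end{thm}

Griffiths and Harris \cite{GH} conjectured, by analogy, that every
curve on a general hypersurface of degree at least six in $\bbP^4$ is
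cut out on it by a surface. Voisin \cite{V2} found counterexamples.
The statement does hold for arithmetically Gorenstein curves, which
correspond to ACM bundles of rank two. This is a consequence of the
next result, due to Kleppe \cite{K} for $m\geq5$, and to Mohan Kumar,
Rao and Ravindra \cite{MPR1,MPR2} in the other cases (see also
\cite{R}).

\begin{thm}\label{hyp}
Let $X$ be a smooth hypersurface of dimension $m$ and degree $d$. Rank
two ACM bundles on $X$ split if $m\geq5$. If $X$ is general, they also
split for $m=4$, $d\geq3$ and for $m=3$, $d\geq6$.
\end{thm}

J.~Biswas and Ravindra \cite{BR} took up the case of complete
intersections.

\begin{thm}\label{br}
Let $X$ be a general complete intersection of dimension $m$ and
sufficiently high multidegree $d_1\leq\cdots\leq d_c$, and let $E$ be a
normalised ACM bundle of rank two on $X$. Then $E$ splits if
$m\geq4$. It also splits if $m=3$, $d_c>d_i+d_j$ for all $i,j<c$, and
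$c_1(E)<d_c-1$.
\end{thm}

In higher rank, Buchweitz, Greuel and Schreyer \cite{BGS} conjecture
that a non-split ACM bundle on a smooth hypersurface has rank at least
$2^{\lfloor (m-1)/2\rfloor}$. Splitting in rank three was proved by
Tripathi \cite{T2} for hypersurfaces with $m\geq5$, and by Ravindra and
Tripathi \cite{RT} for general hypersurfaces of degree at least three
in $\bbP^5$. For rank four in high dimension, see \cite{T1}. There are
also results for special classes of bundles. Lopez, Raychaudhury and
Takahashi \cite{LRT} show that the rank of an Ulrich bundle on a
hypersurface is at least roughly $m$. Ulrich bundles on complete
intersections are studied in \cite{LR,LT}, and globally generated
bundles of small regularity on hypersurfaces in \cite{LRR}.

Our aim is to extend Theorem \ref{br} to arbitrary ACM bundles of rank
less than $m$, in the quantitative form of Theorem \ref{nl}.

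\section{Main results}
Fix integers $2\leq d_1\leq\cdots\leq d_c$ with $m=n-c\geq2$. Put
\[
d=d_1,\qquad
\epsilon=\max\Big\{0,\ 2-\sum_{i\geq2}(d_i-1)\Big\}.
\]
Thus $\epsilon=2$ for hypersurfaces, $\epsilon=1$ for the type $(2,2)$,
and $\epsilon=0$ otherwise.

Let $N=\bigoplus_i\Oh_{\bbP^n}(d_i)$. Let $B\subset\HH^0(N)$ be the
dense open set of those $f=(f_1,\ldots,f_c)$ for which the scheme
$f_1=\cdots=f_i=0$ is smooth of codimension $i$ whenever $i=c$ or
$d_i<d_{i+1}$. We write $X_f$ for the zero scheme of $f$. A subset of
$B$ is {\it invariant} if it is stable under the connected groups
$\GL_{n+1}$ and $\Aut(N)$.

\begin{thma}
Let $1\leq r<m$. If
\begin{equation}\label{mainineq}
(m-r)d\geq 2r+\epsilon,
\end{equation}
then every ACM bundle of rank at most $r$ on a general complete
intersection of type $(d_1,\ldots,d_c)$ in $\bbP^n$ splits. More
precisely, the set $B_r$ of those $f\in B$ for which $X_f$ carries a
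non-split ACM bundle of rank at most $r$ is constructible, of
codimension at least
\[
(m-r)d-2r-\epsilon+1 .
\]
\end{thma}

In particular, {\it all ACM bundles of rank less than $m$ split on a
general complete intersection of dimension $m\geq3$ whose equations
have degree at least $2m$}. When $c\geq2$, degree at least $2m-2$ is
enough. For $c=1$ and $r=2$, condition \eqref{mainineq} gives exactly
the degrees of Theorem \ref{hyp}. For rank two bundles on
hypersurfaces of degree $d\geq6$ in $\bbP^4$ the bound on the
codimension is $d-5$, and it is attained (Remark \ref{sharp}).

We deduce Theorem A from a statement about zeros of sections, whose
first part holds in every rank. The main case is $\Sigma=B$, $k=0$.

\begin{thmb}
Let $\Sigma\subset B$ be an invariant irreducible closed subvariety of
codimension $k$, and let $p,t$ be integers with
\begin{equation}\label{pt}
p,t\geq1,\qquad p+t\leq m,\qquad td\geq 2p+k+\epsilon .
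\end{equation}
Let $f\in\Sigma$ be very general, and let $E$ be any vector bundle on
$X_f$ such that $\HH^i_*(E)=0$ for $0<i<p+t$.
\begin{enumerate}
\item If $E$ is normalised, the zero locus of each non-zero section of
$E$ is empty or has codimension greater than $p$.
\item If $E$ has rank at most $p$, then $E$ splits.
\end{enumerate}
\end{thmb}

For example, if $d\geq2m$, a non-zero section of a normalised ACM bundle
of any rank on a very general $X$ has only finitely many zeros.

The consequences for rank two, and for the question of Griffiths and
Harris, are as follows.

\begin{corc}
Let $X$ be a general complete intersection of type $(d_1,\ldots,d_c)$
and dimension $m\geq3$.
\begin{enumerate}
\item Assume \eqref{mainineq}. Let $Z\subset X$ be an ACM subscheme of
codimension two whose canonical module has $s\leq r-1$ minimal
generators. Then the ideal of $Z$ in $X$ is generated by the maximal
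minors of an $(s+1)\times s$ matrix of forms. In particular
$Z=X\cap\widetilde Z$ for a subscheme $\widetilde Z\subset\bbP^n$ of
codimension two.
\item If $m\geq4$, then $X$ carries a non-split ACM bundle of rank two
if and only if it is a fourfold of type $(2)$ or $(2,2)$.
\item If $m=3$ and $d_1\geq4$, then $X$ carries a non-split ACM bundle
of rank two if and only if it is a quartic or quintic hypersurface.
\end{enumerate}
\end{corc}

Two problems are not settled here. Theorem A says nothing about ranks
$r\geq m$, so for large $m$ it falls short of the conjecture in
\cite{BGS}. Also, Corollary C does not classify the threefolds with
$d_1\leq3$ that carry non-split ACM bundles of rank two.

The proof of Theorem B takes place on the universal family
$\sX\to\Sigma$, restricted to the fibre $X$. If a section $\sigma$ of
$E$ vanishes on a subvariety of codimension $p$, then $\sigma$ kills
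the class of that subvariety in $\HH^p(X,\OX{p})$. We show that this
group is spanned by the $p$-th power of the hyperplane class, and that
a non-zero section of a normalised $E$ cannot kill that power.

The use of infinitesimal cycle classes for this problem goes back to
Wu \cite{W}, and was developed in \cite{R,BR,LRR} for curves on
threefolds. Classes in $\HH^p(E\tensor\Omega^p_X)$ were considered by
I.~Biswas and Ravindra \cite{IBR}. Proposition \ref{span} below is an
infinitesimal statement of the kind underlying the theorem of Green
and Voisin \cite{G2} and Nori's connectivity theorem \cite{No}; see
\cite{Na,O} for effective versions. We prove it by Green's Koszul
method \cite{G1}. The passage from zeros of generators to a bound on
the rank is modelled on Evans and Griffith \cite{EG}. The main new
ingredient is Proposition \ref{survive}.

\section{The infinitesimal class associated to a subvariety}\label{class}

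Let $\Sigma$ be as in Theorem B. Choose a countable algebraically
closed field $F\subset\bbC$ over which $\Sigma$ is defined. Fix a point
$f\in\Sigma$ lying on none of the countably many proper closed subsets
defined over $F$; this is the meaning of ``very general'' in Theorem B.
In particular $\Sigma$ is smooth at $f$. Put
\[
X=X_f,\qquad W=T_f\Sigma\subset\HH^0(N),\qquad b=\dim W .
\]
The subspace $W$ has codimension $k$. Let $\sX$ be the universal
complete intersection over the smooth locus of $\Sigma$, and let
$\OX{i}$ be the restriction to $X$ of the bundle $\Omega^i_{\sX}$.
There is an exact sequence
\begin{equation}\label{rel}
0\to W^*\tensor\Oh_X\to\OX{1}\to\Omega^1_X\to0 .
\end{equation}
For a section $\sigma$ of a bundle $E$ and a class
$\gamma\in\HH^i(X,G)$, we denote by $\sigma\cdot\gamma$ the image of
$\gamma$ in $\HH^i(X,E\tensor G)$ under $\sigma\tensor1$.

\begin{prop}\label{cycle}
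Let $Z\subset X$ be an irreducible subvariety of codimension $p$. There
is a non-zero class $\gamma\in\HH^p(X,\OX{p})$ such that
$\sigma\cdot\gamma=0$ for every section $\sigma$ of a vector bundle on
$X$ which vanishes on $Z$.
\end{prop}

\begin{proof}
Let $\nu:Z'\to Z\subset X$ be a projective resolution of
singularities. We first put $\nu$ in a family. It is defined over a
subfield $F'\subset\bbC$ which is finitely generated over $F(f)$. By the
choice of $f$, the field $F(f)$ is the function field of $\Sigma$ over
$F$. Spread $\nu$ out over an $F$-variety with function field $F'$,
shrink this variety using generic smoothness, and extend scalars to
$\bbC$. We obtain a smooth morphism from a variety $T$ to the smooth
locus of $\Sigma$, a smooth projective family $\sZ\to T$, and a
$T$-morphism $\sZ\to\sX\times_\Sigma T$. The inclusion $F'\subset\bbC$
gives a point $0\in T$ above $f$, over which this morphism is $\nu$.
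Replacing $T$ by a slice through $0$ transverse to the fibre of
$T\to\Sigma$, we may assume that $T\to\Sigma$ is \'etale.

Fix a generator $\tau$ of $\wedge^bW^*$. By \eqref{rel} and its
analogue for $\sZ$, it gives isomorphisms $\OX{m+b}\isom K_X$ and
$K_{\sZ}|_{Z'}\isom K_{Z'}$. Set
\[
\Theta=\OX{m+b-p}\isom(\OX{p})^\vee\tensor K_X .
\]
As $\dim\sZ=m+b-p$, pull-back of forms gives a map
$\nu^*\Theta\to K_{Z'}$. The composite
\begin{equation}\label{functional}
\HH^{m-p}(X,\Theta)\to\HH^{m-p}(Z',\nu^*\Theta)\to
\HH^{m-p}(Z',K_{Z'})\isom\bbC
\end{equation}
defines, by Serre duality, a class $\gamma\in\HH^p(X,\OX{p})$.

Wedge product with $\tau$ defines a map $\Omega^{m-p}_X\to\Theta$. On
cohomology, its composite with \eqref{functional} is the usual
pull-back $\HH^{m-p}(\Omega_X^{m-p})\to\HH^{m-p}(K_{Z'})$. This is
non-zero on the $(m-p)$-th power of the hyperplane class, because
$\deg Z>0$. Hence $\gamma\neq0$.

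Finally let $\sigma\in\HH^0(E)$ vanish on $Z$. Under Serre duality,
$\sigma\cdot\gamma$ is the composite of
\[
\sigma^\vee\tensor1:\HH^{m-p}(E^\vee\tensor\Theta)\to\HH^{m-p}(\Theta)
\]
with \eqref{functional}. This composite factors through the map
induced by $\nu^*\sigma^\vee$, which is zero.
\end{proof}

\section{ACM bundles on the fibre $X\subset\sX$}
We keep the notation of Section \ref{class}. Throughout this section,
$p$ and $t$ satisfy \eqref{pt}, and $E$ is a normalised bundle on $X$
with $\HH^i_*(E)=0$ for $0<i<p+t$.

\subsection{A filtration of $\OX{p}$}
We compare the cotangent bundle of $\sX$ with that of $\bbP^n$. The
following lemma is where the invariance of $\Sigma$ is used.

\begin{lemma}\label{generates}
The evaluation map $W\tensor\Oh_{\bbP^n}\to N$ is surjective.
\end{lemma}

\begin{proof}
The space $W$ contains the tangent spaces to the orbits of $f$ under
$\GL_{n+1}$ and $\Aut(N)$. Thus it contains the sections
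$x_u\,\partial f/\partial x_v$, and the sections $\phi(f)$ for all
endomorphisms $\phi$ of $N$.

Let $x\in\bbP^n$. Take the largest $i$ in
$\{0,c\}\cup\{j: d_j<d_{j+1}\}$ such that $f_1,\ldots,f_i$ vanish at
$x$. If $i<c$, there is an $l$ with $d_l=d_{i+1}$ and $f_l(x)\neq0$.
For each $j>i$ and each form $g$ of degree $d_j-d_l$, the section with
$j$-th entry $gf_l$ and other entries zero lies in $W$. These sections
span the last $c-i$ summands of the fibre of $N$ at $x$. By the
definition of $B$, the Jacobian matrix of $f_1,\ldots,f_i$ has rank $i$
at $x$. So the sections $x_u\,\partial f/\partial x_v$ span the quotient
by those summands.
\end{proof}

Define vector bundles $M$ and $Q=M^\vee$ on $\bbP^n$ by the dual exact
sequences
\begin{gather}
0\to M\to W\tensor\Oh_{\bbP^n}\to N\to0,\label{M}\\
0\to N^\vee\to W^*\tensor\Oh_{\bbP^n}\to Q\to0.\label{Q}
\end{gather}
The conormal sequence of $\sX\subset\bbP^n\times\Sigma$ restricts to
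\[
0\to N^\vee|_X\to\OP{1}|_X\oplus(W^*\tensor\Oh_X)\to\OX{1}\to0 .
\]
The second component of its first map is the inclusion in \eqref{Q}.
Hence we have an exact sequence
\begin{equation}\label{vertical}
0\to\OP{1}|_X\to\OX{1}\to Q|_X\to0,
\end{equation}
and the surjection $W^*\tensor\Oh_X\to Q|_X$ lifts to $\OX{1}$. Taking
exterior powers gives a filtration
\begin{equation}\label{filtration}
\OP{p}|_X=L_0\subset L_1\subset\cdots\subset L_p=\OX{p},\qquad
L_j/L_{j-1}\isom(\OP{p-j}\tensor\wedge^jQ)|_X .
\end{equation}

\subsection{Vanishing lemmas}
The aim of this subsection is Lemma \ref{pieces}, which controls the
cohomology of the quotients in \eqref{filtration}. We start on
$\bbP^n$. The case $y=1$ of the next lemma is Green's argument from
\cite{G1}.

\begin{lemma}\label{koszul}
Let $j\geq0$ and $1\leq y\leq n-1$. Then
\[
\HH^y(\bbP^n,\wedge^jM(l))=0\qquad\text{for}\quad
l\geq j+k-y-(y-1)d .
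\]
\end{lemma}

\begin{proof}
Choose subspaces $\HH^0(N)=W_0\supset\cdots\supset W_k=W$, each of
codimension one in the preceding one. Let $M_s$ be the kernel of the
surjection $W_s\tensor\Oh_{\bbP^n}\to N$. We claim that $\wedge^jM_s$ is
$(j+s)$-regular.

The defining sequence shows that $M_0$ is $1$-regular. The $j$-th
exterior power of a $1$-regular bundle on $\bbP^n$ is $j$-regular
\cite[Corollary 1.8.10]{L}, so the claim holds for $s=0$. Since
$M_s/M_{s+1}\isom\Oh_{\bbP^n}$, there are exact sequences
\[
0\to\wedge^{j+1}M_{s+1}\to\wedge^{j+1}M_s\to\wedge^jM_{s+1}\to0 .
\]
By induction on $s$, the middle term is $(j+s+1)$-regular. By descending
induction on $j$, the left term is $(j+s+2)$-regular. So the right term
is $(j+s+1)$-regular. This proves the claim, and with it the case $y=1$.

For the other cases we use induction on $j$, the case $j=0$ being clear.
Let $j\geq1$ and $y\geq2$. The bundle $\wedge^jM$ is a direct summand of
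$M\tensor\wedge^{j-1}M$, and \eqref{M} gives an exact sequence
\[
\bigoplus_i\HH^{y-1}(\wedge^{j-1}M(l+d_i))\to
\HH^y(M\tensor\wedge^{j-1}M(l))\to W\tensor\HH^y(\wedge^{j-1}M(l)).
\]
The right term vanishes by induction. So does the left term, because
$l+d_i\geq(j-1)+k-(y-1)-(y-2)d$.
\end{proof}

\begin{lemma}\label{onX}
Let $j\geq1$ and $a\geq0$, with $j+a\leq p$. Then
\begin{enumerate}
\item $\HH^{j+a}(X,\wedge^jQ(-a)|_X)=0$;
\item $\HH^{j+a-1}(X,E\tensor\wedge^jQ(-a))=0$ if $j\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be a sheaf on $\bbP^n$ with a finite resolution $P_\bullet$ by
sums of line bundles, and let $q\geq1$. The group
$\HH^q(G\tensor\wedge^jQ(-a))$ vanishes if
$\HH^{q+u}(\wedge^jQ(-a-e))=0$ for every $u$ and every summand
$\Oh(-e)$ of $P_u$. The latter group is dual to
$\HH^y(\wedge^jM(a+e-n-1))$, where $y=n-q-u\leq n-1$. By Lemma
\ref{koszul}, it therefore suffices to check that
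\begin{equation}\label{check}
y\geq1\qquad\text{and}\qquad a+(e-u)+(y-1)d\geq q+j+k+1 .
\end{equation}

For (1), take $q=j+a$ and the Koszul resolution of $G=\Oh_X$. Here
$e=\sum_{i\in I}d_i$ for a subset $I\subset\{1,\ldots,c\}$ with $u$
elements, and $y\geq t+c-u\geq1$. We have
\[
(e-u)+(y-1)d\geq td+\delta,\qquad\text{where}\quad
\delta=\sum_{i\in I}(d_i-1)+(c-u-1)d .
\]
If $u<c$, then $\delta\geq c-1\geq1-\epsilon$. If $u=c$, then
$\delta=\sum_{i\geq2}(d_i-1)-1\geq1-\epsilon$. In both cases
$td+\delta\geq2p+k+1\geq2j+k+1$ by \eqref{pt}, which gives
\eqref{check}.

For (2), take $G=E$ and $q=j+a-1$, so that $1\leq q\leq p-1$. Let
$P_\bullet$ come from the minimal free resolution of $\HH^0_*(E)$ over
the polynomial ring. By our assumption on $\HH^i_*(E)$, this module has
depth at least $p+t+1$. The Auslander-Buchsbaum formula gives
$u\leq n-p-t$, whence $y\geq t+1$. The module is zero in negative
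degrees and the resolution is minimal, so $e\geq u$. Therefore
\[
a+(e-u)+(y-1)d\geq a+td\geq a+2j+k=q+j+k+1 .\qedhere
\]
\end{proof}

Let $V=\HH^0(\Oh_{\bbP^n}(1))$. For a bundle $G$ on $X$ and $i\geq1$,
the Euler sequence yields an exact sequence
\begin{equation}\label{euler}
0\to G\tensor\OP{i}\to\wedge^iV\tensor G(-i)\to G\tensor\OP{i-1}\to0 .
\end{equation}

\begin{lemma}\label{pieces}
The following groups vanish:
\begin{enumerate}
\item $\HH^p(L_j/L_{j-1})$ for $1\leq j\leq p$;
\item $\HH^{p-1}(E\tensor L_j/L_{j-1})$ for $2\leq j\leq p$;
\item $\HH^p(E\tensor N^\vee\tensor\OP{p-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{euler} and induction on $i$, we have
$\HH^q(G\tensor\OP{i})=0$ provided that $\HH^{q-i+a}(G(-a))=0$ for
$0\leq a\leq i$. With $i=p-j$, this reduces (1) and (2) to the two
parts of Lemma \ref{onX}. For (3) we need
$\HH^{a+1}(E\tensor N^\vee(-a))=0$ for $0\leq a\leq p-1$, which holds
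because $0<a+1<p+t$.
\end{proof}

\subsection{The power of the hyperplane class}
Let
\[
\partial_i:\HH^{i-1}(G\tensor\OP{i-1})\to\HH^i(G\tensor\OP{i})
\]
be the coboundary map of \eqref{euler}. It is injective if
$\HH^{i-1}(G(-i))=0$, and surjective if $\HH^i(G(-i))=0$. Taking
$G=\Oh_X$, put
\[
\eta_0=\partial_p\cdots\partial_1(1)\in\HH^p(L_0),
\]
and let $\eta$ be its image in $\HH^p(\OX{p})$. Up to a non-zero scalar,
$\eta$ is the $p$-th power of the hyperplane class.

\begin{prop}\label{span}
The class $\eta$ spans $\HH^p(X,\OX{p})$.
\end{prop}

\begin{proof}
Since $p<m$, we have $\HH^i_*(\Oh_X)=0$ for $1\leq i\leq p$. Thus
$\partial_1,\ldots,\partial_p$ are surjective for $G=\Oh_X$, and
$\eta_0$ spans $\HH^p(L_0)$. By Lemma \ref{pieces}(1), each map
$\HH^p(L_{j-1})\to\HH^p(L_j)$ is surjective.
\end{proof}

\begin{prop}\label{survive}
If $\sigma\in\HH^0(E)$ is non-zero, then $\sigma\cdot\eta\neq0$ in
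$\HH^p(X,E\tensor\OX{p})$.
\end{prop}

\begin{proof}
For $G=E$, the map $\partial_1$ is injective because $E$ is normalised.
The maps $\partial_2,\ldots,\partial_p$ are injective because
$\HH^i_*(E)=0$ for $0<i<p$. By naturality,
$\sigma\cdot\eta_0=\partial_p\cdots\partial_1(\sigma)\neq0$. It remains
to prove that
\[
\HH^p(E\tensor L_{j-1})\to\HH^p(E\tensor L_j)
\]
is injective for $1\leq j\leq p$. For $j\geq2$ this follows from Lemma
\ref{pieces}(2).

For $j=1$ we must show that
\begin{equation}\label{last}
\HH^{p-1}(E\tensor L_1)\to\HH^{p-1}(E\tensor\OP{p-1}\tensor Q)
\end{equation}
is surjective. By \eqref{Q} and Lemma \ref{pieces}(3), the map
\[
\HH^{p-1}(E\tensor\OP{p-1}\tensor W^*)\to
\HH^{p-1}(E\tensor\OP{p-1}\tensor Q)
\]
is surjective. Now $W^*\tensor\Oh_X\to Q|_X$ lifts to $\OX{1}$, so the
wedge product lifts $\OP{p-1}|_X\tensor W^*\to L_1/L_0$ to $L_1$. Hence
this surjection factors through \eqref{last}, and the proof is
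complete.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem B]
Choose $f$ as in Section \ref{class}. This choice does not depend on
$p$, and both \eqref{pt} and the vanishing assumption on $E$ persist when
$p$ is replaced by a smaller positive integer.

(1) Suppose that the zero locus of a non-zero section $\sigma$ has a
component $Z$ of codimension at most $p$. Decreasing $p$, we may assume
that the codimension equals $p$. Proposition \ref{cycle} gives a class
$\gamma\neq0$ with $\sigma\cdot\gamma=0$. By Proposition \ref{span},
$\gamma$ is a non-zero multiple of $\eta$. This contradicts Proposition
\ref{survive}.

(2) We may assume that $E$ is normalised and has rank exactly $p$, and we
argue by induction on $p$. A non-empty zero locus of a section of $E$
has codimension at most $p$. By (1), a non-zero section therefore has no
zeros. It gives an exact sequence of vector bundles
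\[
0\to\Oh_X\to E\to E'\to0 .
\]
If $p=1$ we are done. Otherwise, let $0<i<(p-1)+t$. Then $\HH^i_*(E)=0$,
and $\HH^{i+1}_*(\Oh_X)=0$ since $i+1<p+t\leq m$. Thus $\HH^i_*(E')=0$,
and $E'$ splits by induction. As $\HH^1_*(\Oh_X)=0$, the sequence splits
too.
\end{proof}

To pass from very general to general points, we need a boundedness
statement.

\begin{lemma}\label{constructible}
The set $B_r$ is constructible.
\end{lemma}

\begin{proof}
Let $f\in B_r$, let $R$ be the homogeneous coordinate ring of $X_f$, and
put $D=d_1\cdots d_c$. Choose a normalised non-split ACM bundle $E$ on
$X_f$ of the smallest possible rank $\rho\leq r$. Let $A\subset R$ be a
Noether normalisation generated by $m+1$ linear forms. The maximal
Cohen-Macaulay module $\Gamma=\HH^0_*(E)$ is free over $A$, with a
homogeneous basis of $\rho D$ elements.

We claim that the degrees of the basis elements form an interval of
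integers. Suppose that $g>0$ does not occur as a degree, but that some
larger integer does. Let $\Gamma'$ be the $A$-span of the basis elements
of degree less than $g$. It contains every element of $\Gamma$ of degree
at most $g$. Hence it is stable under multiplication by $R_1$, and so is
an $R$-submodule. Both $\Gamma'$ and $\Gamma/\Gamma'$ are non-zero and
free over $A$. As $X_f$ is smooth, they are the modules of sections of
ACM bundles of rank less than $\rho$. By minimality they are free over
$R$. Then $\Gamma$ is free over $R$, a contradiction.

The degrees thus lie between $0$ and $rD-1$. It follows that $E$ is a
quotient of $\bigoplus_{a=0}^{rD-1}\Oh_{X_f}(-a)^{\oplus rD}$, and that
only finitely many Hilbert polynomials arise in this way as $f$ ranges
over $B_r$. Consider the relative Quot scheme over $B$ of quotients with
these Hilbert polynomials. It is of finite type.

The quotients which are ACM bundles form an open subset $U$ of it.
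Indeed, local freeness is an open condition. On the locally free locus,
Serre vanishing and duality leave only finitely many twists to check,
and semicontinuity applies to these. The split bundles form an open
subset of $U$. For if $E_0$ is split, then
$\HH^1(E_0^\vee\tensor E_0)=0$, so an isomorphism of $E_0$ with a sum of
bundles $\Oh(a)$ extends to the neighbouring fibres by cohomology and
base change. Now $B_r$ is the image of the non-split locus of $U$, and
Chevalley's theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Sigma$ be an irreducible component of the closure of $B_r$ in $B$,
and let $k$ be its codimension. Since $B_r$ is invariant and the two
groups are connected, $\Sigma$ is invariant. By Lemma
\ref{constructible}, $B_r$ contains a dense open subset of $\Sigma$.

Suppose that $k\leq(m-r)d-2r-\epsilon$. Then \eqref{pt} holds with $p=r$
and $t=m-r$. By Theorem B(2), a very general point of $\Sigma$ lies
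outside $B_r$, which is a contradiction. This proves the bound on the
codimension. Under \eqref{mainineq} the bound is positive, and the first
assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $R$ be the homogeneous coordinate ring of $X$, and let $I\subset R$
be the ideal of an ACM subscheme $Z$ of codimension two. We recall
Serre's construction. Up to a shift, $\Ext^1_R(I,R)$ is the canonical
module of $R/I$, while $\Ext^i_R(I,R)=0$ for $i\geq2$. A set of $s$
homogeneous generators of $\Ext^1_R(I,R)$ defines an extension
\begin{equation}\label{serre}
0\to\bigoplus_{i=1}^sR(-a_i)\to\Gamma\to I\to0
\end{equation}
with $\Ext^i_R(\Gamma,R)=0$ for all $i>0$. Since $R$ is Gorenstein,
$\Gamma$ is maximal Cohen-Macaulay. So it is the module of sections of
an ACM bundle of rank $s+1$.

(1) By Theorem A, $\Gamma$ is free. The Hilbert-Burch theorem shows that
$I$ is generated by the maximal minors of the first map in
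\eqref{serre}. Lift this matrix to the polynomial ring, and let
$\widetilde Z$ be defined by the maximal minors of the lift. Then
$Z=X\cap\widetilde Z$. Each component of $\widetilde Z$ has codimension
at most two. None has smaller codimension, as it would then meet $X$ in
codimension at most one.

(2) and (3). Take $r=2$. Inequality \eqref{mainineq} always holds for
$m\geq5$. For $m=4$ it fails only for the types $(2)$ and $(2,2)$. For
$m=3$ and $d\geq4$ it fails only for the types $(4)$ and $(5)$. It is
classical that these fourfolds contain planes and that these threefolds
contain lines. Apply \eqref{serre} to such a linear space $Z$, with
$s=1$. If $\Gamma$ were free, $Z$ would be a complete intersection in
$X$, and $\deg X$ would divide $\deg Z=1$. Hence the resulting bundle of
rank two does not split.
\end{proof}

\begin{remark}\label{sharp}
The Koszul matrix factorisations of \cite{BGS} show that several of our
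bounds are optimal. Let $X=\{f=0\}$ be a smooth hypersurface containing
the linear space $\Lambda=\{x_0=\cdots=x_p=0\}$, where $1\leq p\leq m$.
Write $f=\sum_{i=0}^px_ig_i$. On the exterior algebra with generators
$e_0,\ldots,e_p$, consider the operator
$\sum_i(x_i\,e_i\wedge{}+g_i\,\iota_i)$, where $\iota_i$ is contraction.
Its square is $f$. Its cokernel, from the odd part to the even part, is
an ACM bundle $E$ of rank $2^{p-1}$ on $X$. The generators of exterior
degree $2i$ have degree $i(d-2)$, so $E$ is normalised. The operator
embeds $E$ as a subbundle of the odd part over $X$, and sends the
section $1$ to $\sum x_ie_i$. This section thus vanishes exactly on
$\Lambda$. In particular $E$ does not split.

Taking $\Lambda$ to be a point shows that Theorem B(1) cannot be
extended to $p=m$. It also gives a non-split ACM bundle of rank four on
every smooth hypersurface of degree at least two in $\bbP^4$.

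Now take $\Lambda$ to be a line. For $d\geq2m-1$, the smooth
hypersurfaces containing a line form a subvariety of codimension
$d-2m+1$, by the classical dimension count. So for $c=1$, $p=m-1$ and
$t=1$, the last inequality in \eqref{pt} cannot be weakened. For $m=3$
and $d\geq6$, it follows that $B_2$ has codimension exactly $d-5$.

Finally, a general threefold of type $(3,3)$ contains lines, so the
hypothesis $d_1\geq4$ in Corollary C(3) cannot be replaced by
$d_1\geq3$.
\end{remark}

\end{document}
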